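\documentclass[10pt,a4paper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\bI}{\mathbf I}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Polychromatic Waves of Arbitrary Amplitude in Nonlinear Maxwell
Equations with Finite Memory: A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dohnal, Hanisch, and He on localized
polychromatic solutions of nonlinear Maxwell equations with a time delayed
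polarization. The solutions are series of damped harmonics generated by an
eigenfunction of an operator pencil. We observe that, under the hypotheses of
that theorem, the resolvent decays at a strictly higher exponential rate than
the nonlinear susceptibilities grow. Each high order coefficient is therefore
bounded by an exponentially small multiple of one product of earlier
coefficients, and a one-line induction gives factorial decay. The result is
stronger than the original one: the series converges for every amplitude and
solves the equations for all real times. For the interface of a Lorentz medium
and a dielectric we also obtain the required resolvent bound from an energy
identity.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35Q61, 35C10, 78A60

\noindent\textbf{Keywords:} nonlinear Maxwell equations, polychromatic
solution, finite memory, operator pencil, surface plasmon

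\section{Introduction}

Light in a dispersive nonlinear medium is modeled by the Maxwell equations
\begin{equation}\label{maxwell}
\partial_tD=\nabla\times H,\qquad \mu_0\partial_tH=-\nabla\times E,\qquad
\nabla\cdot D=\nabla\cdot H=0
\end{equation}
together with a material law in which $D$ depends on the past of $E$. We
consider media that vary only in $x$, may have an interface at $x=0$, and obey
\begin{equation}\label{law}
D_j(x,y,t)=\epsilon_0E_j(x,y,t)+\epsilon_0\sum_{m=1}^3\ \sum_{p_1,\dots,p_m=1}^3
\Big\langle\chi^{(m)}_{j,p_1,\dots,p_m}(x),\
\theta\mapsto\prod_{l=1}^mE_{p_l}(x,y,t-\theta_l)\Big\rangle .
\end{equation}
Here $\epsilon_0,\mu_0>0$, and the entries of the susceptibility
$\chi^{(m)}(x)$ are real, compactly supported distributions in the delay
variables $\theta\in\R^m$. We write $\chi^{(m)}_\pm$ for the susceptibilities
on the closed half-lines $\R_\pm$.

The nonlinear terms in \eqref{law} produce higher harmonics. If these are
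discarded, monochromatic surface waves can be found by bifurcation
\cite{DR,DH}. Time periodic waves containing all harmonics have been obtained
variationally in \cite{OR1,OR2,O}. For lossy media, Dohnal, Hanisch, and He
\cite{DHH} introduced the \emph{polychromatic ansatz}
\[
(E,H)(x,y,t)=\sum_{\nu\ge1}\ \sum_{|n|\le\nu}(E^{n,\nu},H^{n,\nu})(x)\,
e^{\ri n(ky-\omega_Rt)}e^{\nu\omega_It},
\]
where $\omega_R+\ri\omega_I$ is an eigenvalue of the linear problem and
$\omega_I<0$. Their main result \cite[Theorem 1]{DHH} states that, under a
non-resonance condition and a resolvent bound, this series converges to a
solution if its leading term is small. Its proof, the only one we know of,
balances the number of terms in the nonlinearity against a factor $\nu^{-5}$
in the resolvent bound. It closes a geometric estimate by solving a quadratic
equation for the growth constant, and then compares this constant with the
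amplitude and the length of the memory.

The aim of this paper is to show that this balancing is unnecessary. If the
nonlinear memory has length $T_N$, the susceptibilities at level $\nu$ grow
essentially like $e^{T_N|\omega_I|\nu}$, whereas the resolvent is assumed in
\cite{DHH} to decay like $e^{-\sqrt3T_N|\omega_I|\nu}$. The exponential margin
absorbs every constant and every power of $\nu$. It also absorbs a small power
of a multinomial coefficient, so that the terms of the series decay like a
negative power of $\nu!$. No smallness condition is then needed.

The setting, the recursion for the coefficients, and its conjugation symmetry
are taken from \cite{DHH}, but our proofs use no result of that paper.
Expansions in decaying exponentials go back to Lyapunov \cite{Ly} and underlie
the parameterization method \cite{CFL}; for power series solutions of nonlinear
Maxwell equations see \cite{BF}. The way an exponential gain forces global
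convergence is familiar from Poincar\'e's entire solutions of
$F(\lambda z)=P(F(z))$, $|\lambda|>1$ \cite{Po}, and factorial weights are a
standard tool in Gevrey estimates. Our contribution is to find this gain in the
hypotheses of \cite{DHH} and to base the proof on it.

Section \ref{S:setting} sets up the recursion and states the results.
Section \ref{S:proof} contains the complete proof of the main result, Theorem
\ref{T:main}. Section \ref{S:lorentz}, which is not needed for that proof,
verifies the hypotheses for a Lorentz interface. We close with a discussion in
Section \ref{S:disc}.

\section{Problem Setting and Main Results}\label{S:setting}

\subsection{Transverse Magnetic Fields}

We look for fields $E=\mu_0(\psi_1,\psi_2,0)$ and $H=(0,0,\psi_3)$ with
$\psi=\psi(x,y,t)$. Assumption \ref{A2} below gives $D_3=0$ for such fields.
Hence only entries of $\chi^{(m)}$ with all indices in $\{1,2\}$ matter, and
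``entry'' always refers to these. System \eqref{maxwell} becomes
\begin{equation}\label{TM}
\partial_t(D_1,D_2)=(\partial_y\psi_3,-\partial_x\psi_3),\qquad
\partial_xD_1+\partial_yD_2=0,\qquad
\partial_t\psi_3=\partial_y\psi_1-\partial_x\psi_2,
\end{equation}
with $\partial_x$ taken in the sense of distributions on $\R$. For
$u=(u_1,u_2,u_3)$ we write $u_E:=(u_1,u_2,0)$.

\subsection{The Sequence of Linear ODEs}

Fix $k\in\R$ and $\omega_0=\omega_R+\ri\omega_I$ with $\eta:=-\omega_I>0$. For
an index $a=(n,\nu)\in\Z\times\N$, $\N=\{1,2,\dots\}$, we call $\nu$ the
\emph{level} and put
\[
a^*:=(-n,\nu),\qquad \omega_a:=n\omega_R+\ri\nu\omega_I,\qquad
e_a(y,t):=e^{\ri(nky-\omega_at)}.
\]
The cone $\bI:=\{(n,\nu):|n|\le\nu\}$ is closed under addition, and
$\eta\le|\omega_a|\le\nu|\omega_0|$ on $\bI$. The ansatz now reads
\begin{equation}\label{series}
\psi(x,y,t)=\sum_{a\in\bI}u^a(x)\,e_a(y,t).
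\end{equation}

Let $\hat\chi^{(m)}(x,z):=\langle\chi^{(m)}(x),e^{\ri z\cdot\theta}\rangle$ for
$z\in\C^m$, regarded as an $m$-linear map. We have $e_ae_b=e_{a+b}$ and
$e_a(y,t-\theta)=e_a(y,t)e^{\ri\omega_a\theta}$. Inserting \eqref{series} into
\eqref{law} term by term therefore gives $D=\sum_aD^ae_a$, where
\begin{align}
D^a&:=\epsilon_0\mu_0\big(I+\hat\chi^{(1)}(\cdot,\omega_a)\big)u^a_E
-h^a/\omega_a,\label{Da}\\
h^a&:=-\omega_a\epsilon_0\sum_{m=2}^3\mu_0^m
\sum_{\substack{a_1,\dots,a_m\in\bI\\ a_1+\dots+a_m=a}}
\hat\chi^{(m)}(\cdot,\omega_{a_1},\dots,\omega_{a_m})
[u_E^{a_1},\dots,u_E^{a_m}].\label{ha}
\end{align}
The sum in \eqref{ha} is finite and involves only levels below $\nu$. It is
empty if $\nu=1$ or $a\notin\bI$. Define
\[
\cL_\kappa(\omega)u:=A_\kappa u
+\omega\epsilon_0\mu_0\big(I+\hat\chi^{(1)}(\cdot,\omega)\big)u_E
+\omega(0,0,u_3),\qquad
A_\kappa u:=(\kappa u_3,\ \ri u_3',\ \kappa u_1+\ri u_2'),
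\]
and $\cL_a:=\cL_{nk}(\omega_a)$. The equations for the coefficients are
\begin{equation}\label{ode}
\cL_au^a=h^a,\qquad a\in\Z\times\N.
\end{equation}
In terms of $D^a$, the three components of \eqref{ode} are
\begin{equation}\label{rows}
\omega_aD^a_1=-nk\,u_3^a,\qquad \omega_aD_2^a=-\ri(u_3^a)',\qquad
\omega_au_3^a=-nk\,u_1^a-\ri(u_2^a)'.
\end{equation}

\subsection{Function Spaces and Spectrum}

The operator $\cL_\kappa(\omega)$ acts in $L^2(\R,\C^3)$ with the domain
$D_\cL:=L^2(\R)\times H^1(\R)\times H^1(\R)$. We call $\omega$ an
\emph{eigenvalue} of the pencil $\cL_\kappa$ if this operator has a non-trivial
kernel, and write $\omega\in\rho(\cL_\kappa)$ if it has a bounded inverse.

Let $\cH^1$ be the space of (scalar or vector valued) functions with
\[
\|f\|:=\|f\|_{H^1(\R_-)}+\|f\|_{H^1(\R_+)}<\infty .
\]
Recall that $\|f\|_{L^\infty}\le C\|f\|$ and $\|fg\|\le C\|f\|\|g\|$. The space
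$X:=D_\cL\cap\cH^1$ is closed in $\cH^1$, since it consists of those $u$ for
which $u_2$ and $u_3$ are continuous at $0$. We call $r\in\cH^1$
\emph{admissible} if $r_3=0$ and $r$ vanishes on each half-line on which
$\chi^{(2)}=\chi^{(3)}=0$.

\subsection{Main Results}

We make the following assumptions, for $m=1,2,3$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} There are $T,T_N>0$ such that, for all $x$, the entries of
$\chi_\pm^{(1)}(x)$ are supported in $[0,T]$ and those of $\chi_\pm^{(m)}(x)$,
$m=2,3$, in $[0,T_N]^m$.
\item\label{A2} $\chi^{(m)}_{3,p_1,\dots,p_m}=0$ for all
$p_1,\dots,p_m\in\{1,2\}$.
\item\label{A3} The entries of $\chi_\pm^{(m)}$ are $C^1$ maps from $\R_\pm$
into the compactly supported distributions, equipped with the weak topology of
the dual of $C^\infty(\R^m)$.
\item\label{A4} Each $\chi^{(m)}_\pm$ is periodic in $x$ for $|x|$ large.
\item\label{A5} $\omega_I<0$, and $\cL_k(\omega_0)\varphi_0=0$ for some
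$\varphi_0\in X$ with $\|\varphi_0\|=1$.
\item\label{A6} $\omega_a\in\rho(\cL_{nk})$ for all
$a=(n,\nu)\in\bI\setminus\{(\pm1,1)\}$.
\item\label{A7} There are $M>0$, $\beta\in\R$, and $\tau>T_N$ such that, for
all $a$ in \ref{A6} and all admissible $r$, the function $u=\cL_a^{-1}r$ lies
in $X$ and
\[
\|u_E\|\le Me^{-\tau\eta\nu}\|r\|,\qquad \|u_3\|\le Me^{\beta\nu}\|r\|.
\]
\end{enumerate}

\begin{theorem}\label{T:main}
Fix $k\in\R$ and assume \ref{A1}--\ref{A7}. There are $K,\sigma>0$ such that
for every $\varepsilon>0$ system \eqref{ode} has a solution
$(u^a)_{a\in\Z\times\N}\subset X$ with
\[
u^{(1,1)}=\varepsilon\varphi_0,\qquad u^a=0\ \text{ for }a\notin\bI,\qquad
u^{a^*}=\overline{u^a},
\]
and
\begin{equation}\label{bound}
\|u^a\|\le\frac{(K\varepsilon)^\nu}{(\nu!)^\sigma}
\qquad\text{for all }a=(n,\nu).
\end{equation}
For each $t_0\in\R$, the series \eqref{series} and all its $(y,t)$-derivatives
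converge in $X$, uniformly for $y\in\R$ and $t\ge t_0$. The sum
$\psi\in C^\infty(\R^2,X)$ is real, is $2\pi/|k|$-periodic in $y$ (independent
of $y$ if $k=0$), and satisfies $\|\psi(\cdot,y,t)\|=O(e^{\omega_It})$ as
$t\to\infty$. The fields $E=\mu_0(\psi_1,\psi_2,0)$, $H=(0,0,\psi_3)$ solve
\eqref{maxwell}--\eqref{law} for all $t\in\R$.
\end{theorem}

\begin{rem}
Theorem \ref{T:main} contains \cite[Theorem 1]{DHH}. Assumptions
\ref{A1}--\ref{A6} are the same there. The seventh assumption there requires
$u=\cL_a^{-1}r\in X$ for all $r\in\cH^1$. For $r_3=0$ it bounds the
$H^1(\R_\pm)$-norms of $u_E$ (with $l=1$) and of $u_3$ (with $l=2$) by
\[
f_l^-(\nu)\|r\|_{H^1(\R_-)}+f_l^+(\nu)\|r\|_{H^1(\R_+)},
\]
where $f_1^\pm(\nu)\le M\nu^{-5}e^{-\sqrt3T_N\eta\nu}$ and
$f_2^\pm(\nu)\le Me^{\beta\nu}$ on each side carrying a nonlinearity. For
admissible $r$ only these sides contribute, so \ref{A7} holds with
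$\tau=\sqrt3\,T_N$ and $2M$ in place of $M$.

The conclusion in \cite{DHH} is \eqref{bound} without the factorial and, for
small $\varepsilon$, the properties of $\psi$ for $t\ge-\max\{T,T_N\}$ and the
Maxwell equations for $t\ge0$. Note that $\psi(\cdot,y,t)\in X$ includes
$E_2(\cdot,y,t),H_3(\cdot,y,t)\in H^1(\R)$.
\end{rem}

Our second result concerns the example of \cite[Theorem 2]{DHH}, a truncated
Lorentz medium next to a dielectric. Let $c_L,\alpha>0$, $\omega_*>\gamma>0$,
$c_*:=\sqrt{\omega_*^2-\gamma^2}$, and
\begin{equation}\label{lorentz}
\chi^{(1)}_-=\frac{c_L}{c_*}e^{-\gamma\theta}\sin(c_*\theta)
\mathbf 1_{[0,T]}(\theta)\,I,\qquad
\chi^{(1)}_+=\alpha\delta\,I,\qquad
T=\frac{j\pi}{c_*},\quad j\text{ odd}.
\end{equation}

\begin{theorem}\label{T:lor}
Fix $k\in\R$ and let $\omega_0^\infty$ satisfy \ref{B1}--\ref{B3} of Section
\ref{S:lorentz}. For large $j$ the pencil $\cL_k$ given by \eqref{lorentz} has
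eigenvalues $\omega_0=\omega_0(j)$ with $\omega_0(j)\to\omega_0^\infty$. For
any such family there is $j_0$ with the following property. Suppose that
$j\ge j_0$ and $\omega_RT\in2\pi\Z$. Suppose also that, for $m=2,3$,
$\chi_+^{(m)}=0$, while $\chi_-^{(m)}$ is independent of $x$, satisfies
\ref{A2}, and is supported in $[0,T_N]^m$ with $0<T_N<T/2$. Then
\ref{A1}--\ref{A7} hold, and Theorem \ref{T:main} applies.
\end{theorem}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We start with the growth of the susceptibilities. This is the usual
Paley--Wiener estimate, made uniform in $x$. Constants $C$ do not depend on
the indices.

\begin{lemma}\label{L:growth}
Let $\tau_0>T_N$. There are $C,N$ such that for $m=2,3$ and
$a_1,\dots,a_m\in\bI$ with $a_1+\dots+a_m=(n,\nu)$, each entry $\chi$ of
$\chi^{(m)}_\pm$ satisfies
\[
\|\hat\chi(\cdot,\omega_{a_1},\dots,\omega_{a_m})\|_{W^{1,\infty}(\R_\pm)}
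\le C\nu^Ne^{\tau_0\eta\nu}.
\]
\end{lemma}

\begin{proof}
Consider the Fr\'echet space of smooth functions $\phi$ supported in
$Q:=[-1,\tau_0]^m$. By \ref{A3} and \ref{A4}, the function
$x\mapsto\langle\chi(x),\phi\rangle$ and its derivative are bounded for each
$\phi$. A pointwise bounded family of continuous functionals on a Fr\'echet
space is equicontinuous (Banach--Steinhaus, \cite[Theorem 2.6]{Ru}). Hence
there are $C,N$ with
\[
|\langle\chi(x),\phi\rangle|+|\partial_x\langle\chi(x),\phi\rangle|
\le C\|\phi\|_{C^N}\qquad\text{for all }x,\phi .
\]
Take $\phi=\zeta(\theta)\exp(\ri\sum_l\omega_{a_l}\theta_l)$, where $\zeta$ is
a fixed cut-off supported in $Q$ and equal to $1$ near $[0,T_N]^m$. On $Q$ the
exponential has modulus $\exp(\eta\sum_l\nu_l\theta_l)\le e^{\tau_0\eta\nu}$,
where $\nu_l$ is the level of $a_l$. Each derivative costs at most a factor
$C\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
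Levels add in \eqref{ha}, so the scaling $u^a\mapsto\varepsilon^\nu u^a$
preserves \eqref{ode}. We may thus take $\varepsilon=1$ in the first two steps.

\medskip\noindent\emph{Step 1: The coefficients.}
Set $u^{(1,1)}=\varphi_0$, $u^{(-1,1)}=\overline{\varphi_0}$, $u^{(0,1)}=0$,
and $u^a=0$ outside $\bI$. For $a\in\bI$ with $\nu\ge2$ define
$u^a:=\cL_a^{-1}h^a$ recursively. At each stage $h^a$ is admissible by Lemma
\ref{L:growth} and \ref{A2}, so $u^a\in X$ by \ref{A7}.

The susceptibilities are real and $\omega_{a^*}=-\overline{\omega_a}$.
Consequently, complex conjugation turns \eqref{ode} at $a$ for the sequence
$(u^b)$ into \eqref{ode} at $a^*$ for the sequence $v^b:=\overline{u^{b^*}}$.
In particular, \eqref{ode} holds at $(-1,1)$ and hence for all $a$. Moreover,
$(v^b)$ has the same first level as $(u^b)$ and obeys the same recursion, so
$v^b=u^b$.

\medskip\noindent\emph{Step 2: Factorial decay.}
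Choose $\tau_0\in(T_N,\tau)$ and $\sigma>0$ with
$3^\sigma<e^{(\tau-\tau_0)\eta}$. For $a\in\bI$ with $\nu\ge2$, let $\Pi_a$ be
the largest of the products $\|u_E^{a_1}\|\cdots\|u_E^{a_m}\|$ over the tuples
in \eqref{ha}. There are $O(\nu^4)$ tuples, so Lemma \ref{L:growth} gives
\begin{equation}\label{hbound}
\|h^a\|\le C\nu^{N+5}e^{\tau_0\eta\nu}\,\Pi_a .
\end{equation}
By \ref{A7} and the choice of $\sigma$, there is $\nu_0\ge1$ such that
\begin{equation}\label{key}
\|u_E^a\|\le3^{-\sigma\nu}\,\Pi_a\qquad\text{whenever }\nu>\nu_0 .
\end{equation}
Choose $\Lambda>0$ so large that
\begin{equation}\label{claim}
\|u^a_E\|\le\Lambda^\nu(\nu!)^{-\sigma}
\end{equation}
for the finitely many $a\in\bI$ with $\nu\le\nu_0$. If \eqref{claim} holds at
all levels below $\nu$, then for some $\nu_1+\dots+\nu_m=\nu$ with $m\le3$ the
multinomial theorem gives
\begin{equation}\label{multi}
\Pi_a\le\frac{\Lambda^\nu}{(\nu!)^\sigma}
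\Big(\frac{\nu!}{\nu_1!\cdots\nu_m!}\Big)^{\sigma}
\le3^{\sigma\nu}\frac{\Lambda^\nu}{(\nu!)^\sigma}.
\end{equation}
By \eqref{key} and induction, \eqref{claim} holds at every level. For
$\nu\ge2$, \ref{A7}, \eqref{hbound}, and \eqref{multi} now yield
$\|u_3^a\|\le C^\nu(\nu!)^{-\sigma}$. This proves \eqref{bound}.

\medskip\noindent\emph{Step 3: The Maxwell equations.}
Let $\varepsilon>0$ be arbitrary. For $t\ge t_0$, a $(y,t)$-derivative of $e_a$
of order $p$ is bounded by $C_p\nu^pe^{-\nu\eta t_0}e^{-\eta(t-t_0)}$. Each
level has $2\nu+1$ terms, and $\sum_\nu\nu^{p+1}R^\nu(\nu!)^{-\sigma}<\infty$
for every $R>0$. Thus \eqref{bound} gives the asserted convergence, smoothness,
and decay. Periodicity is clear, and $\psi$ is real because
$u^{a^*}e_{a^*}=\overline{u^ae_a}$.

Fix $x\ne0$, $y$, and $t$. Since $|u^a(x)|\le C\|u^a\|$, the expansions of the
products in \eqref{law} converge absolutely in every seminorm of
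$C^\infty(\R^m)$. Compactly supported distributions are continuous on this
space, so we may apply them term by term, and $D=\sum_aD^ae_a$ holds pointwise.
By the first two equations in \eqref{rows}, for almost every $x$,
\[
D=(\partial_y\Phi,-\partial_x\Phi,0),\qquad\text{where}\quad
\Phi:=\sum_{a\in\bI}\frac{\ri}{\omega_a}u_3^ae_a\in C^\infty(\R^2,H^1(\R)).
\]
As $\partial_t\Phi=\psi_3$, the first two equations in \eqref{TM} follow. The
third one is the sum of the last equations in \eqref{rows}, multiplied by
$-\ri e_a$.
\end{proof}

\section{Assumptions and Proof of Theorem \ref{T:lor}}\label{S:lorentz}

\subsection{Assumptions of Theorem \ref{T:lor}}

Put $s:=\ri\omega$ and $q(s):=(s-\gamma)^2+c_*^2=s^2-2\gamma s+\omega_*^2$. The
zeros of $q$ lie on $\Real s=\gamma$. Since $c_*T$ is an odd multiple of $\pi$,
the permittivities of \eqref{lorentz} are
\[
\epsilon_+=\epsilon_0(1+\alpha),\qquad
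\epsilon_-(\omega)=\epsilon_0\Big(1+c_L\frac{1+Z}{q(s)}\Big),\qquad
Z:=e^{(s-\gamma)T}.
\]
Setting $Z=0$ gives the untruncated Lorentz model, whose quantities carry the
superscript $\infty$. Given $\omega_0^\infty$, we define $\omega_a^\infty$ and
$\eta^\infty$ as in Section \ref{S:setting}, put
$s_a^\infty:=\ri\omega_a^\infty$, and assume the following for
$a=(n,\nu)\in\bI$.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\omega_0^\infty$ is an eigenvalue of $\cL_k^\infty$ with
$0<\eta^\infty<\gamma$ and $\gamma/\eta^\infty\notin\N$.
\item\label{B2} Let $\nu\eta^\infty<\gamma$. If $n\ne0$, then
$(s_a^\infty)^2\epsilon_-^\infty(\omega_a^\infty)\notin\R$. If
$a\ne(\pm1,1)$, then $\omega_a^\infty$ is not an eigenvalue of
$\cL_{nk}^\infty$.
\item\label{B3} If $\nu\eta^\infty>\gamma$ and $n\ne0$, then
$(s_a^\infty)^2/q(s_a^\infty)\notin\R$.
\end{enumerate}
These restate conditions of \cite{DHH}. There, $\eta^\infty<\gamma$ is part of
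the spectral set-up, the two non-reality conditions appear as
$\varphi_\infty\ne0$ and $\tilde\beta_\infty\ne0$, and $\omega_RT\in2\pi\Z$ is
the rationality condition.

\subsection{Spectrum of the Interface Problem}

With $W=W_\pm:=\omega\mu_0\epsilon_\pm$ on $\R_\pm$, the equation
$\cL_\kappa(\omega)u=r$ is
\begin{equation}\label{sys}
\kappa u_3+Wu_1=r_1,\qquad \ri u_3'+Wu_2=r_2,\qquad
\kappa u_1+\ri u_2'+\omega u_3=r_3 .
\end{equation}
We call $(\kappa,\omega)$ \emph{regular} if $W_\pm\ne0$ and
$\lambda_\pm^2:=\kappa^2+\mu_0\epsilon_\pm s^2\notin(-\infty,0]$. In that case
we take $\Real\lambda_\pm>0$ and set $\Delta:=\lambda_+/W_++\lambda_-/W_-$. On
the side $x>0$ both conditions hold whenever $\Real s>0$. The next lemma is the
well-known matching criterion, cf.\ \cite{BDPW}.

\begin{lemma}\label{L:match}
Let $(\kappa,\omega)$ be regular. If $\Delta=0$, then $\omega$ is an eigenvalue
and its eigenfunctions lie in $X$. If $\Delta\ne0$, then
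$\omega\in\rho(\cL_\kappa)$ and $\cL_\kappa(\omega)^{-1}$ is bounded on $\cH^1$.
\end{lemma}

\begin{proof}
Substituting $u_1=(r_1-\kappa u_3)/W$ leaves, on $\R_\pm$, a first order system
for $(u_2,u_3)$ with constant coefficients. Its exponents $\lambda_\pm$ and
$-\lambda_\pm$ are off the imaginary axis, so the Fourier transform provides a
solution with $H^1(\R_\pm)$-norm at most $C\|r\|_{L^2}$. All other $H^1$
solutions differ from it by a multiple of
$(\pm\ri\lambda_\pm/W_\pm,1)e^{\mp\lambda_\pm x}$. Continuity at $0$ is a
$2\times2$ system for the two multiples, with determinant a non-zero multiple
of $\Delta$. Finally, the formula for $u_1$ bounds its $L^2$- and
$\cH^1$-norms.
\end{proof}

\subsection{Proof of Theorem \ref{T:lor}}

Assumptions \ref{A1}--\ref{A4} are immediate. If $\nu\eta^\infty<\gamma$, then
$(nk,\omega_a^\infty)$ is regular for the untruncated model. For $n\neq0$ this
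follows from \ref{B2}, and for $n=0$ from $s>0$ and $q(s)>0$.

\medskip\noindent\emph{The eigenvalue.}
Let $\kappa=k$. On a small disc around $\omega_0^\infty$ we have $Z\to0$
uniformly as $j\to\infty$. Hence, for large $j$, the disc consists of regular
points, and the holomorphic functions $\Delta$ converge uniformly to
$\Delta^\infty$, which vanishes at $\omega_0^\infty$. The function
$\Delta^\infty$ is not identically zero, because the rational functions
$(\lambda^\infty_\pm/W^\infty_\pm)^2$ have different limits as
$\omega\to\infty$. Hurwitz's theorem and Lemma \ref{L:match} give eigenvalues
$\omega_0(j)\to\omega_0^\infty$, and \ref{A5} holds for any such family when
$j$ is large.

From now on $j$ is so large that $\eta\ge\eta^\infty/2$, and
$\omega_RT\in2\pi\Z$. At $\omega=\omega_a$ we then have
\[
s=\nu\eta+\ri n\omega_R,\qquad Z=e^{(\nu\eta-\gamma)T}>0 .
\]

\medskip\noindent\emph{Low levels.}
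Consider the finitely many $a\in\bI\setminus\{(\pm1,1)\}$ with
$\nu<6\gamma/\eta^\infty$, and let $j\to\infty$.

If $\nu\eta^\infty<\gamma$, then $Z\to0$, so $W_\pm$ and $\lambda^2_\pm$ tend
to their untruncated values. These are regular, and $\Delta^\infty\ne0$ by
\ref{B2}. Both properties persist for large $j$.

If $\nu\eta^\infty>\gamma$, then $Z\to\infty$, $W_-/Z$ has a non-zero limit,
and
\[
\lambda_-^2/Z\to\mu_0\epsilon_0c_L\,(s_a^\infty)^2/q(s_a^\infty).
\]
This limit is non-real for $n\ne0$ by \ref{B3}, and positive for $n=0$. So
$(nk,\omega_a)$ is regular for large $j$. Moreover, $\lambda_-/W_-\to0$, while
$\lambda_+/W_+$ has a non-zero limit, and therefore $\Delta\ne0$.

By Lemma \ref{L:match} there is $j_0$ such that, for $j\ge j_0$, all low levels
satisfy \ref{A6}. They also satisfy \ref{A7} for any $\tau$ and $\beta$,
provided $M$ is large. We fix such a $j$; constants may now depend on it.

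\medskip\noindent\emph{High levels.}
Let $\nu\ge6\gamma/\eta^\infty$, so that $\nu\eta\ge3\gamma$ and $Z\ge1$. We
use the positivity of the material law, in the spirit of \cite{Pi}. The number
$g:=q(s)/s=s-2\gamma+\omega_*^2/s$ satisfies $\Real g\ge\nu\eta/3$ and
$|g|\le C\nu$, so $\Real(1/g)\ge c/\nu$ with $c>0$. Since
$\ri W_-=\mu_0\epsilon_0(s+c_L(1+Z)/g)$ and $\ri W_+=\mu_0\epsilon_+s$, we get
\begin{equation}\label{W}
cZ/\nu\le-\Imag W_-\le|W_-|\le C\nu Z,\qquad
c\nu\le-\Imag W_+\le|W_+|\le C\nu .
\end{equation}
Thus $\cL_a$ is the sum of the self-adjoint operator $A_{nk}$ and the bounded
multiplier $\operatorname{diag}(W,W,\omega_a)$, whose imaginary part is
uniformly negative. Both $\cL_a$ and its adjoint are therefore bounded below,
which proves \ref{A6}.

Let $r$ be admissible and $u=\cL_a^{-1}r$. Write $|\cdot|_\pm$ for the norm in
$L^2(\R_\pm)$, and $\lesssim$ for an inequality up to a factor $C\nu^p$ with
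fixed $p$. As $r_3=0$ and $r=0$ on $\R_+$, the imaginary part of
$\langle\cL_au,u\rangle=\langle r,u\rangle$ gives
$Z|u_E|_-^2+\|u\|_{L^2}^2\lesssim\|r\|\,|u_E|_-$. Hence
\[
|u_E|_-\lesssim Z^{-1}\|r\|,\qquad \|u\|_{L^2}\lesssim Z^{-1/2}\|r\|.
\]
The last two equations in \eqref{sys}, together with \eqref{W}, then yield
\[
\|u_2'\|_{L^2}+|u_3'|_+\lesssim Z^{-1/2}\|r\|,\qquad |u_3'|_-\lesssim\|r\|.
\]
The first equation gives $u_1'=(r_1'-nk\,u_3')/W_\pm$ on $\R_\pm$, so
$|u_1'|_-\lesssim Z^{-1}\|r\|$ and $|u_1'|_+\lesssim Z^{-1/2}\|r\|$. Altogether
$u\in X$ and
\[
\|u_E\|\lesssim e^{-T\eta\nu/2}\|r\|,\qquad \|u_3\|\lesssim\|r\|.
\]
This proves \ref{A7} for every $\tau\in(T_N,T/2)$ and $\beta>0$.\qed

\section{Discussion}\label{S:disc}

The convergence proof rests on the single inequality \eqref{key}. Neither the
size of the nonlinearity nor the behavior of finitely many low levels affects
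convergence; they only change the constant $K$. This is consistent with the
computations in \cite{DHH}, where the series appeared to converge at the large
amplitude $\varepsilon=20$, although the parameters used there do not satisfy
the rationality condition.

In Theorem \ref{T:lor} the range $T_N<T/(2\sqrt3)$ of \cite{DHH} is enlarged
to $T_N<T/2$, and the nonlinear kernels need not have a special form. Two
limitations of that example remain. The lower threshold for $j$ is not
explicit, here or in \cite{DHH}, and we have not compared the two thresholds.
We also keep the condition $\omega_RT\in2\pi\Z$, and we do not show that it can
be met for a prescribed set of material parameters. Neither point concerns
Theorem \ref{T:main}.

\end{document}
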